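# Approximation in de Branges–Rovnyak spaces and unbounded multipliers of complete Pick spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that polynomials are dense in the de Branges–Rovnyak space $\mathcal H(b)$ of every non-extreme contractive multiplier of a complete Pick space. For the Drury–Arveson space this answers a question of Jury. We also extend the density theorems of Aleksandrov and Aleman–Malman to all complete Pick spaces. In the opposite direction, we construct a densely defined multiplier of the Drury–Arveson space outside the Smirnov class, and we answer both questions of Jury and Martin on unbounded multipliers negatively. Finally, we answer Popescu's factorization question negatively and deduce that the first theorem fails for noncommuting variables.

## 1. Introduction

Let $\mathcal H$ be a separable normalized complete Pick space on a set $X$. Its kernel is
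$$k(x,y)=\frac1{1-\langle\beta(x),\beta(y)\rangle},\qquad \beta:X\to\mathbb B_d,\quad \beta(x_0)=0,\quad 1\le d\le\infty .$$
The case $\beta(z)=z$ is the Drury–Arveson space $H^2_d$.

A *polynomial* in $\mathcal H$ is a polynomial in the coordinates $\beta_j$. We write $A(\mathcal H)$ for the closure of the polynomials in the multiplier norm. Call $\mathcal H$ *unitarily invariant* if $X$ is a finite-dimensional ball and $k=\sum a_n\langle z,w\rangle^n$ with $a_0=1$, $a_1>0$. The Dirichlet space is an example. In this case we take the $\beta_j$ to be multiples of monomials. Polynomials then have their usual meaning, and functions in $A(\mathcal H)$ are continuous on the closed ball.

For a contractive multiplier $b$, scalar or row-valued, $\mathcal H(b)$ is the space with kernel $(1-b(x)b(y)^*)k(x,y)$.

Three basic theorems hold for $H^2$ of the disc.

1. For scalar $b$, the polynomials form a dense subspace of $\mathcal H(b)$ exactly when $b$ is not an extreme point of the unit ball of $H^\infty$ (Sarason [S1]).
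2. Functions continuous on the closed disc are dense in every model space (Aleksandrov [A]), and in every $\mathcal H(b)$ (Aleman–Malman [AM]).
3. Every densely defined multiplier is in the Smirnov class (see [S2]).

We show that the first two extend to complete Pick spaces and that the third does not.

### Polynomial approximation

Jury [J] asked whether polynomials are dense in the spaces $\mathcal H(b)\subset H^2_d$ that contain them. Work of Jury–Martin [JM2] and Hartz [H] identifies these $b$ as the non-extreme ones. The density question is recorded as open by Jury and Martin [JM1] and by Aleman and Dahlin [AD]. The former prove density in a different family of spaces, the domains of adjoints of unbounded multipliers. The latter give sufficient conditions.

**Theorem A.** *If $b$ is a non-extreme point of the closed unit ball of $\operatorname{Mult}\mathcal H$, then the polynomials are contained in $\mathcal H(b)$ and are dense in it. Conversely, if $\mathcal H$ is unitarily invariant, $b$ is a scalar contractive multiplier and $\mathcal H(b)$ contains the polynomials, then $b$ is non-extreme.*

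The new assertion is density. The next theorem needs no hypothesis on $b$.

**Theorem B.** *For every contractive multiplier $b:\mathcal H\otimes\ell^2\to\mathcal H$, the space $A(\mathcal H)\cap\mathcal H(b)$ is dense in $\mathcal H(b)$. In particular, $A(\mathcal H)\cap\mathcal M^\perp$ is dense in $\mathcal M^\perp$ for every closed multiplier-invariant subspace $\mathcal M\subset\mathcal H$.*

For $H^2$ this is statement 2 above. The closest result I know in several variables is that of Richter and Sunkes [RS]: invariant subspaces of $H^2_d$ are intersections of kernels of bounded Hankel operators.

### Unbounded multipliers

A function $h$ is a *densely defined multiplier* if $\operatorname{Dom}h=\{f\in\mathcal H:hf\in\mathcal H\}$ is dense. The *Smirnov class* $N^+(\mathcal H)$ consists of the quotients of multipliers with cyclic denominator. Jury and Martin [JM1, §8] asked:

* **Question 1.** Is every densely defined multiplier in $N^+(\mathcal H)$?
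* **Question 2.** If $T$ is a densely defined multiplication operator on $H^2_d$, is $\operatorname{Dom}T^*$ invariant under multiplication by the coordinates?

Both answers are yes for $H^2$. Let $\mathcal H_s(\mathbb B_d)$, $s\ge0$, $d<\infty$, be the complete Pick space with kernel $\sum(n+1)^{-s}\langle z,w\rangle^n$. Thus $\mathcal H_0(\mathbb B_d)=H^2_d$, and $\mathcal H_1(\mathbb B_1)$ is the Dirichlet space.

**Theorem C.**

1. *There is a holomorphic function $h(z_1,z_2)$ which is a densely defined multiplier of $\mathcal H_s(\mathbb B_d)$ for all $d\ge2$ and $0\le s\le1$, and such that every function in $\operatorname{Dom}h$ has a zero in the ball.*
2. *Every densely defined multiplier of $\mathcal H_s(\mathbb B_d)$ is in the Smirnov class if and only if $d=1$ or $s>1$.*
3. *Let $d\ge2$ and let $T$ be multiplication by the Smirnov function $z_2/(1-z_1)^2$ on $H^2_d$. Then $z_2\operatorname{Dom}T^*\not\subset\operatorname{Dom}T^*$.*

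### Noncommuting variables

Let $L_j$ be the left shifts and $R_C$ the right multiplication operators on the full Fock space (see §2). An operator $Q$ is *Toeplitz* if $L_i^*QL_j=\delta_{ij}Q$, and *factorable* if $Q=R_C^*R_C$ for some $C$.

Popescu [P3] proved that positive invertible Toeplitz operators are factorable. He asked whether a positive Toeplitz operator with a nonzero factorable minorant must be factorable, as Szegő's theorem implies for $d=1$. See [JM3, Question 1], where the problem is connected with polynomial approximation and the rational case is settled.

**Theorem D.** *Let $d\ge2$. There is a bounded positive Toeplitz operator which has a nonzero factorable minorant but is not factorable. There is also a contractive right multiplier $B$ such that $I-R_B^*R_B$ has a nonzero factorable minorant, but the free polynomials are not dense in the range space $\operatorname{Ran}(I-R_BR_B^*)^{1/2}$.*

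Although we prove Theorem A in Fock space, it is therefore not the commutative image of a general free theorem. The extra ingredient is that reversal of words fixes symmetric series and exchanges left and right multiplication.

## 2. Preliminaries

A *series* is a formal sum $f=\sum_w f_wZ^w$ over words in $d$ noncommuting letters. Write $f(0)$ for its constant term. Multiplication is jointly continuous for coefficientwise convergence, and so is inversion on series with $f(0)\ne0$.

The Fock space $F$ consists of the series with square-summable coefficients. The pairing $\langle f,p\rangle=\sum f_w\overline{p_w}$ also makes sense for any series $f$ and any free polynomial $p$.

Put $L_\psi f=\psi f$, $R_\psi f=f\psi$ and $L_j=L_{Z_j}$. We call $\psi$ a left or right multiplier if the corresponding operator is bounded on $F$. The bounded operators commuting with all $L_j$ are the right multiplications. Reversal of words, $f\mapsto f^t$, is unitary on $F$ and satisfies $(fg)^t=g^tf^t$. Hence $\|L_{\psi^t}\|=\|R_\psi\|$.

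A series is *symmetric* if $f_w$ is unchanged when the letters of $w$ are permuted. Symmetric series are fixed by reversal, and so are their inverses. This gives a principle that we use twice:

> **(R)** If $\alpha$ is a contractive right multiplier and $\alpha^{-1}$ is symmetric, then $\alpha^t=\alpha$, so $\alpha$ is a contractive left multiplier.

Let $S\subset F$ be the subspace of symmetric series and $P$ the orthogonal projection onto it. Evaluation at commuting variables identifies $S$ with $H^2_d$, and $P$ with the map that makes the variables commute. Juxtaposition of series always denotes the free product. Commutative multiplication on $S$ is written $M_b$. The space $S$ is invariant under each $L_j^*$. For a free polynomial $p$, the compressions of $L_p$ and $R_p$ to $S$ both equal $M_{Pp}$.

We use the following standard results.

* **Commutant lifting** [P1]. Let $N_i\subset F\otimes E_i$, $i=1,2$, be invariant under the $L_j^*\otimes I$. Let $X:N_1\to N_2$ be a contraction intertwining the compressions of the left shifts. Then there is a contraction $Y:F\otimes E_1\to F\otimes E_2$ intertwining the left shifts, with $Y^*|_{N_2}=X^*$.
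* **Von Neumann's inequality** [P2]. If $\sum T_jT_j^*\le I$, then $\|p(T)\|\le\|L_p\|$ for free polynomials $p$.
* **Fejér approximation** [DP]. A left multiplier $\psi$ is a coefficientwise limit of polynomials $p_n$ with $\|L_{p_n}\|\le\|L_\psi\|$.
* **Range spaces** [S1]. If $\Gamma:K\to\mathcal H$ is bounded and $\Gamma\Gamma^*=I-M_bM_b^*$, then $\Gamma$ is a coisometry of $K$ onto $\mathcal H(b)$.
* **Extension** [AMc]. Every contractive row or column multiplier $b$ of $\mathcal H$ equals $\tilde b\circ\beta$ for a contractive multiplier $\tilde b$ of $H^2_d$.

For a row $b$, comparison of kernels shows that $f\mapsto f\circ\beta$ is a coisometry of $\mathcal H(\tilde b)$ onto $\mathcal H(b)$. It maps polynomials onto polynomials, and $A(H^2_d)$ into $A(\mathcal H)$. Our density statements therefore pass from $H^2_d$ to $\mathcal H$.

**Lemma 2.1.** *Let $\pi:F\to N$ be a bounded Hilbert space operator with dense range such that, for all finite sums,*
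$$\Big\|\pi\sum Z_jf_j\Big\|^2\le\sum\|\pi f_j\|^2. \tag{1}$$
*For each left multiplier $\psi$ there is a unique operator $\psi(T)$ on $N$ with*
$$\psi(T)\pi=\pi L_\psi,\qquad\|\psi(T)\|\le\|L_\psi\|.$$
*The map $\psi\mapsto\psi(T)$ is a homomorphism. If contractive left multipliers $\psi_n$ converge coefficientwise to $\psi$, then $\psi_n(T)\to\psi(T)$ in the weak operator topology.*

*Proof.* By (1), the formula $T_j\pi f=\pi(Z_jf)$ defines a row contraction. Thus $\|\pi(pf)\|\le\|L_p\|\|\pi f\|$ for polynomials $p$. A bounded, coefficientwise convergent sequence in $F$ converges weakly, so Fejér approximation extends the inequality to all left multipliers. This defines $\psi(T)$, and uniqueness gives the homomorphism property. The same observation proves the convergence assertion on $\operatorname{Ran}\pi$, which suffices. ∎

## 3. Proof of Theorem A

We first work in $H^2_d=S$ and assume
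$$\delta:=\inf\{\|u\|^2-\|M_bu\|^2:\ u\in S,\ u(0)=1\}>0. \tag{2}$$

### A Pythagorean mate

Jury and Martin [JM2] constructed a contractive column $(b,a)$ with $a\neq0$ in this situation. We show that an extremal lift to Fock space is automatically isometric.

**Proposition 3.1.** *There are right multipliers $B,A$ such that:*

1. *$R_B^*|_S=M_b^*$ and $A(0)=\sqrt\delta$;*
2. *$A^t=A$, and $u_nA\to1$ in $F$ for some polynomials $u_n$;*
3. *$\Theta f=(fB,fA)$ is an isometry from $F$ to $F\oplus F$.*

*Proof.* By (2), the map $u\mapsto(M_bu,\sqrt\delta\,u(0))$ is a contraction from $S$ to $S\oplus\mathbb C1\subset F\oplus F$. It intertwines the compressed shifts, since their compressions to $\mathbb C1$ vanish. Commutant lifting gives a contraction $\Theta f=(fB,fA)$ satisfying statement 1. Put
$$q(f)=\|f\|^2-\|fB\|^2-\|fA\|^2\ge0 .$$

Choose symmetric polynomials $u_n$ with $u_n(0)=\delta^{-1/2}$ and $\|u_n\|^2-\|M_bu_n\|^2\to1$. Since $(u_nA)(0)=1$ and $M_bu_n=P(u_nB)$,
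$$1+\|u_nA-1\|^2+q(u_n)=\|u_n\|^2-\|u_nB\|^2\le\|u_n\|^2-\|M_bu_n\|^2\longrightarrow1 .$$
Therefore $u_nA\to1$ and $q(u_n)\to0$.

It follows that $u_n\to A^{-1}$ coefficientwise, so $A^{-1}$ is symmetric. By (R), $A=A^t$ is a contractive left multiplier. Moreover
$$Au_n=(u_nA)^t\to1\quad\text{in }F.$$

We have $q(\sum Z_jf_j)=\sum q(f_j)$, so Lemma 2.1 applies to $\pi=(I-\Theta^*\Theta)^{1/2}$, regarded as a map into the closure of its range. It gives $q(\psi f)\le\|L_\psi\|^2q(f)$. Hence
$$q(1)=\lim q(Au_n)\le\lim q(u_n)=0 .$$
Then $q(p)\le\|L_p\|^2q(1)=0$ for every polynomial $p$, so $q=0$. ∎

### Bounded left denominators

The next proof uses the graph method of [S2, JM4]. For $u\in S$, the symmetry it establishes is closely related to the symmetry of free outer factors in [AHMR2]. We need it for formal series.

**Lemma 3.2.** *Let $u$ be a symmetric series. Suppose that $1$ lies in the closure of $D=\{g\in F:gu\in F\}$. Then there are contractive left multipliers $\alpha_k\in D$ with $\alpha_k\to1$ in $F$.*

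*Proof.* Fix $\varepsilon>0$. Put $v=\varepsilon u$ and $G=\{(g,gv):g\in D\}\subset F\oplus F$.

For each word $w$ there is a pair of polynomials $r_w$ such that
$$\langle(g,f),r_w\rangle=(f-gv)_w$$
for all series $f,g$. Thus $G=\{r_w\}^\perp$ is closed. It is also invariant under the left shifts.

Let $c=\|P_G(1,0)\|$. For every $g\in D$,
$$1-c^2\le\|1-g\|^2+\varepsilon^2\|gu\|^2 .$$
Hence $c\to1$ as $\varepsilon\to0$. For small $\varepsilon$ set
$$\theta=c^{-1}P_G(1,0)=(\alpha,\alpha v).$$
Then $\alpha(0)=c$. For each nonempty word $w$ we have $\langle Z^w\theta,\theta\rangle=c^{-1}(Z^w\alpha)(0)=0$. So the vectors $Z^w\theta$ are orthonormal, and $R_\alpha$ is a contraction. Also $\|\alpha-1\|^2\le2-2c$. By (R), it remains to show that $s=\alpha^{-1}$ is symmetric.

Choose pairs of polynomials
$$x_n\in c^{-1}(1,0)+\operatorname{span}\{r_w\},\qquad x_n\to\theta .$$
For any series $f$, the pair $f\theta=(f\alpha,f\alpha v)$ annihilates every $r_w$. Hence
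$$\langle f\theta,x_n\rangle=f(0).$$

Define $\partial_w$ on series by $(\partial_wf)_{\gamma}=f_{w\gamma}$. On $F$ it is the adjoint of $L_{Z^w}$. Comparing coefficients gives
$$\partial_w(s\theta)=(\partial_ws)\theta+\sum_{w=w'w'',\ w''\neq\emptyset}s_{w'}\,\partial_{w''}\theta .$$
Since $s\theta=(1,v)$, pairing with $x_n$ yields
$$\langle(1,v),Z^wx_n\rangle=s_w+\sum_{w=w'w'',\ w''\ne\emptyset}s_{w'}\langle\theta,Z^{w''}x_n\rangle .$$
The finite sum on the right tends to $0$ as $n\to\infty$. The left side is unchanged when the letters of $w$ are permuted, because $1$ and $v$ are symmetric. So $s$ is symmetric. ∎

### Density under assumption (2)

Take $B,A,\Theta$ from Proposition 3.1. Put
$$K=(F\oplus F)\ominus\Theta F,\qquad \Gamma:K\to S,\quad\Gamma(y_1,y_2)=Py_1 .$$
For $g\in S$,
$$\Gamma^*g=(g,0)-\Theta M_b^*g. \tag{3}$$
Thus $\Gamma\Gamma^*=I-M_bM_b^*$. So $\Gamma$ is a coisometry onto $\mathcal H(b)$, with initial space $K_0=\overline{\Gamma^*S}$.

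For each word $w$ let $\rho_w$ be the pair of polynomials such that
$$\langle(y_1,y_2),\rho_w\rangle=(y_1-y_2A^{-1}B)_w .$$
This functional vanishes on $\Theta F$, so $\rho_w\in K$. The first coordinate of $\rho_w$ is $Z^w$, so $\Gamma\rho_w$ is the commutative monomial $z^w$. Hence $\mathcal H(b)$ contains the polynomials.

Suppose that $y=(y_1,y_2)\in K_0$ and that $\Gamma y$ is orthogonal to the polynomials in $\mathcal H(b)$. Then $y\perp\rho_w$ for all $w$. With $u=y_2A^{-1}$, this says that
$$y=(uB,uA)$$
as series.

By (3), $u$ is a coefficientwise limit of series $-M_b^*g$ with $g\in S$. So $u$ is symmetric, and therefore
$$Au=(uA)^t=y_2^t\in F .$$
For the polynomials $u_n$ of Proposition 3.1 we now have $(u_nA)u=u_n(Au)\in F$ and $u_nA\to1$. Lemma 3.2 supplies contractive left multipliers $\alpha_k\to1$ with $\alpha_ku\in F$. Then
$$\alpha_ky=\Theta(\alpha_ku)\perp y .$$
But $\alpha_ky\to y$ weakly. Hence $y=0$, and the polynomials are dense.

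### The general case

Let $b$ be non-extreme in the unit ball of $\operatorname{Mult}\mathcal H$, say $\|M_{b\pm c}\|\le1$ with $c\neq0$. By the parallelogram law the column $(b,c)$ is contractive. Extend it to a contractive column $(\tilde b,\tilde c)$ on $H^2_d$. If $\tilde c_m$ is the lowest nonzero homogeneous part of $\tilde c$, then
$$\|u\|^2-\|M_{\tilde b}u\|^2\ge\|M_{\tilde c}u\|^2\ge\|\tilde c_m\|^2|u(0)|^2 .$$
So $\tilde b$ satisfies (2), and composition with $\beta$ proves the first assertion of Theorem A.

For the converse, let $\mathcal H$ be unitarily invariant. We may assume $b\ne0$. Let $b_m$ be its lowest nonzero homogeneous part. If $b_m\in\mathcal H(b)$, then
$$\|b_m\|^2\cdot1=M_b^*b_m\in M_b^*\operatorname{Ran}(I-M_bM_b^*)^{1/2}\subset\operatorname{Ran}(I-M_b^*M_b)^{1/2}.$$
This gives (2) with $\mathcal H$ in place of $S$. Identify $\mathcal H$ with the closed span in $S$ of the kernels at the points $\beta(x)$. The lifting at the start of Proposition 3.1, compressed to $\mathcal H$, gives a contractive column $(b,a)$ with $a(0)\neq0$. By Hartz's theorem [H], a multiplier that belongs to a contractive column with another nonzero entry is not extreme. ∎

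## 4. Proof of Theorem B

Let $\mathcal A\subset F$ be the closure of the free polynomials in the right multiplier norm.

**Proposition 4.1.** *If $\pi:F\to N$ is as in Lemma 2.1, then $\{\xi\in N:\pi^*\xi\in\mathcal A\}$ is dense in $N$.*

We follow the duality scheme of [A, AM]. Resolvents of series with positive real part replace the boundary function theory used there.

*Proof.* Let $\mathcal K$ be the space of series $\tau$ with
$$\|\tau\|_*=\sup\{|\langle\tau,p\rangle|:\ p\text{ a polynomial},\ \|R_p\|\le1\}<\infty .$$
Then $F\subset\mathcal K$. The space $\mathcal K\oplus N$ is the conjugate dual of the separable space $\mathcal A\oplus N$ under the pairing $\langle\tau,f\rangle-\langle\eta,\xi\rangle$. The preannihilator of
$$\mathcal G_0=\{(g,\pi g):g\in F\}$$
consists of the pairs $(\pi^*\xi,\xi)$ with $\pi^*\xi\in\mathcal A$. If $\eta$ is orthogonal to all these $\xi$, then $(0,\eta)$ lies in the weak-* closure of $\mathcal G_0$. So it suffices to construct a weak-* closed subspace $\mathcal G\supset\mathcal G_0$ which contains no $(0,\eta)$ with $\eta\ne0$.

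Say that a series $\Lambda$ *dominates* a series $\tau$ if
$$|\langle\tau,p\rangle|^2\le\operatorname{Re}\langle\Lambda p,p\rangle\quad\text{for all polynomials }p.$$
In that case $\operatorname{Re}\Lambda(0)\geq 0$, and we put $\psi_\Lambda=(1+\Lambda)^{-1}$.

**Step 1.** *If $\|\tau\|_*\le c$, then $\tau$ is dominated by some $\Lambda$ whose coefficients are bounded by $2c^2$.*

Extend the functional $R_p\mapsto\langle p,\tau\rangle$ to the $C^*$-algebra generated by the right shifts. We obtain a unital representation $\rho$ and vectors $x,x'$ with $\|x\|\le c$, $\|x'\|\le1$ and $\langle p,\tau\rangle=\langle\rho(R_p)x,x'\rangle$. The form $[p,p']=\langle\rho(R_p)x,\rho(R_{p'})x\rangle$ satisfies
$$[pZ_i,p'Z_j]=\delta_{ij}[p,p'].$$
Put $\Lambda(0)=[1,1]$ and $\Lambda_w=2[1,Z^w]$ for $w\ne\emptyset$. Checking on pairs of words gives
$$2[p,p']=\langle\Lambda p,p'\rangle+\overline{\langle\Lambda p',p\rangle}.$$
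Since $|\langle\tau,p\rangle|^2\le[p,p]$, the claim follows.

**Step 2.** *Suppose $\Lambda$ dominates $\tau$. Then $\psi_\Lambda$ is a contractive left multiplier and $\|\psi_\Lambda\tau\|_F\le1$. For $\varepsilon>0$, the series $\Lambda^\varepsilon=\psi_{\varepsilon\Lambda}\Lambda$ dominates $\tau^\varepsilon=\psi_{\varepsilon\Lambda}\tau$, and $\tau^\varepsilon\in F$.*

Let $P_n$ be the projection onto the span of the words of length at most $n$ in the first $\min(n,d)$ letters. Its kernel on series is a two-sided ideal. So $f\mapsto P_nL_f|_{\operatorname{Ran}P_n}$ is a homomorphism from series to matrices.

Let $M$ be the image of $\Lambda$ and let $t=P_n\tau$. Domination means that $tt^*\le\operatorname{Re}M$ for every $n$. With $U=(I+M)^{-1}$, the inequality $(I+M)(I+M)^*\ge I+2tt^*$ gives
$$UU^*+2(Ut)(Ut)^*\le I .$$
Letting $n\to\infty$ proves the first assertion.

With $U=(I+\varepsilon M)^{-1}$ we have
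$$\operatorname{Re}(UM)=U(\operatorname{Re}M+\varepsilon MM^*)U^*\ge(Ut)(Ut)^*,$$
so $\Lambda^\varepsilon$ dominates $\tau^\varepsilon$. Finally, $\tau^\varepsilon\in F$ because $\varepsilon\Lambda$ dominates $\sqrt\varepsilon\,\tau$.

For $\Lambda$ dominating $\tau$ and for $\eta\in N$, we may now consider the relation
$$\psi_\Lambda(T)\eta=\pi(\psi_\Lambda\tau). \tag{4}$$
It holds automatically if $\tau\in F$ and $\eta=\pi\tau$.

**Step 3.** *If (4) holds, then $\pi\tau^\varepsilon\to\eta$ in norm as $\varepsilon\to0$. In particular, $\tau=0$ implies $\eta=0$.*

We have $\psi_{\varepsilon\Lambda}=\chi\psi_\Lambda$, where $\chi=\varepsilon^{-1}+(1-\varepsilon^{-1})\psi_{\varepsilon\Lambda}$ is a left multiplier. Applying $\chi(T)$ to (4) gives $\psi_{\varepsilon\Lambda}(T)\eta=\pi\tau^\varepsilon$. By Lemma 2.1 the contractions $\psi_{\varepsilon\Lambda}(T)$ converge weakly to $I$, and hence strongly.

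**Step 4.** *Suppose $\Lambda_n$ dominates $\tau_n$, and (4) holds for $(\Lambda_n,\tau_n,\eta_n)$. If $\Lambda_n\to\Lambda$ and $\tau_n\to\tau$ coefficientwise and $\eta_n\to\eta$ in norm, then $\Lambda$ dominates $\tau$ and (4) holds for $(\Lambda,\tau,\eta)$.*

Domination passes to coefficientwise limits. By Step 2, $\psi_{\Lambda_n}\tau_n\to\psi_\Lambda\tau$ weakly in $F$. By Lemma 2.1, $\psi_{\Lambda_n}(T)\eta_n\to\psi_\Lambda(T)\eta$ weakly.

**Step 5.** *If $\Lambda$ and $\Lambda'$ both dominate $\tau$, and (4) holds for $(\Lambda,\tau,\eta)$, then it holds for $(\Lambda',\tau,\eta)$.*

Fix $r>0$. The series $r^2\Lambda^\varepsilon+\Lambda'$ dominates $r\tau^\varepsilon\in F$. So (4) holds for
$$(r^2\Lambda^\varepsilon+\Lambda',\ r\tau^\varepsilon,\ r\pi\tau^\varepsilon).$$
Let $\varepsilon\to0$, use Steps 3 and 4, and divide the resulting relation by $r$. This gives (4) for $(r^2\Lambda+\Lambda',\tau,\eta)$. Since $r^2\Lambda+\Lambda'$ dominates $\tau$, Step 4 allows us to let $r\to0$.

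**Step 6.** Let $\mathcal G$ be the set of $(\tau,\eta)\in\mathcal K\oplus N$ satisfying (4) for some $\Lambda$ dominating $\tau$, or equivalently for all such $\Lambda$. It contains $\mathcal G_0$ by Step 1. It contains no nonzero $(0,\eta)$ by Step 3.

It is a linear space. Indeed, if $\Lambda_i$ dominates $\tau_i$ for $i=1,2$, then a large multiple of $\Lambda_1+\Lambda_2$ dominates $\tau_1$, $\tau_2$ and any given linear combination of them.

Suppose $(\tau_n,\eta_n)\in\mathcal G$ converges weak-* to $(\tau,\eta)$. Passing to convex combinations of tails, we may assume that $\eta_n\to\eta$ in norm. The $\tau_n$ are bounded in $\mathcal K$. By Step 1 they have dominating series with uniformly bounded coefficients, and a subsequence of these converges coefficientwise. Steps 5 and 4 give $(\tau,\eta)\in\mathcal G$. Since the predual is separable, $\mathcal G$ is weak-* closed by the Krein–Šmulian theorem. ∎

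*Proof of Theorem B.* It suffices to treat $\mathcal H=S$. Lift $M_b$ to a contraction $Y:F\otimes\ell^2\to F$ intertwining the left shifts, with $Y^*|_S=M_b^*$. Let $\pi=(I-YY^*)^{1/2}$, regarded as a map into the closure $N$ of its range. For $f=\sum Z_jf_j$,
$$\|Y^*f\|^2\ge\sum\|(L_j^*\otimes I)Y^*f\|^2=\sum\|Y^*f_j\|^2 ,$$
so (1) holds.

The operator $\Gamma=P\pi^*$ satisfies $\Gamma\Gamma^*=I-M_bM_b^*$ on $S$. It is therefore a coisometry of $N$ onto $\mathcal H(b)$. Since $\|M_{Pp}\|\le\|R_p\|$, we have $P\mathcal A\subset A(H^2_d)$. Thus $\Gamma$ maps the dense set of Proposition 4.1 into $A(H^2_d)\cap\mathcal H(b)$.

Finally, by [MT] every closed invariant subspace $\mathcal M\subset\mathcal H$ is the range of a partially isometric row multiplier $b$. Then $\mathcal H(b)=\mathcal M^\perp$ isometrically. ∎

## 5. Proof of Theorem C

### Part 1

We work in $\mathcal H_1(\mathbb B_2)$. Let $\mathcal O$ be the algebra of functions holomorphic near $\overline{\mathbb B}_2$. For $f\in\mathcal O$,
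$$\|f\|=\|f+z_1\partial_1f+z_2\partial_2f\|_{L^2(\sigma)},$$
where $\sigma$ is normalized surface measure. In particular, elements of $\mathcal O$ are multipliers. We need two facts.

**(a)** *The constant $1$ is a norm limit of polynomials $(r-z_2)^3p(z_2)$ with $0<r<1$.*

On functions of $z_2$ our norm is the Dirichlet norm, and $(1-z)^3$ is cyclic in the Dirichlet space [BS]. Approximate $1$ by $(1-z_2)^3p(z_2)$, and then take $r$ close to $1$.

**(b)** *Fix $0<r<1$ and put $u_r(z)=\sqrt{1-r^2}\,z_1/(1-rz_2)$. Then $|u_r|<1$ on $\mathbb B_2$, and for every $g\in\mathcal O$,*
$$\|g\,(r-z_2)^3u_r^N\|\to0\qquad(N\to\infty).$$

Indeed, with $v=(r-z_2)/(1-rz_2)$,
$$1-|u_r|^2-|v|^2=\frac{(1-r^2)(1-|z|^2)}{|1-rz_2|^2}.$$
Hence $|r-z_2|\le2(1-|u_r|^2)^{1/2}$ on the closed ball. The function in (b) and its first derivatives are therefore bounded there by
$$C\sup_{0\le t\le1}\big[(1-t^2)t^N+N(1-t^2)^{3/2}t^{N-1}\big]=O(N^{-1/2}).$$

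**Construction.** Start with $h_0=0$, and set $E_{k,k-1}=1$ for all $k\ge1$. At stage $n$, make the following choices in order.

* By (a), choose $\varphi_n=(r_n-z_2)^3p_n(z_2)$, with $0<r_n<1$, such that for all $k\le n$,
$$\|(\varphi_n-1)E_{k,n-1}\|\le2^{-n},\qquad\|(\varphi_n-1)E_{k,n-1}h_{n-1}\|\le2^{-n}.$$
Put $E_{k,n}=E_{k,n-1}\varphi_n$.
* Put $C_n=2\big(\|h_{n-1}\|_\infty+1+e^{n/(1-r_n)}\big)$.
* By (b), choose $N_n$ so large that $t_n=C_nu_{r_n}^{N_n}$ satisfies $\|E_{k,n}t_n\|\le2^{-n}$ for $k\le n$, and $|t_n|\le2^{-n}$ on the compact set
$$\{|z|\le1-1/n\}\cup\gamma_1\cup\dots\cup\gamma_{n-1}.$$
* Put $h_n=h_{n-1}+t_n$ and $\gamma_n=\{z:z_2=r_n,\ |u_{r_n}(z)|^{N_n}=1/2\}$. This is a circle in $\mathbb B_2$ with centre $(0,r_n)$.

The $h_n$ converge locally uniformly to a holomorphic function $h$.

**The domain is dense.** For $n\ge k$,
$$\|E_{k,n}-E_{k,n-1}\|\le2^{-n},\qquad\|E_{k,n}h_n-E_{k,n-1}h_{n-1}\|\le2^{1-n}.$$
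So $E_k=\lim_nE_{k,n}$ exists in norm, $E_kh\in\mathcal H_1(\mathbb B_2)$, and $\|E_k-1\|\le2^{1-k}$.

The space $\mathcal H_1(\mathbb B_2)$ embeds contractively in $\mathcal H_s(\mathbb B_d)$ for $s\le1$ and $d\ge2$. In each of these spaces $\operatorname{Dom}h$ contains $pE_k$ for every polynomial $p$, and $pE_k\to p$. Hence $\operatorname{Dom}h$ is dense.

**There is no zero-free denominator.** On $\gamma_n$,
$$|h|\ge C_n/2-\|h_{n-1}\|_\infty-1=e^{n/(1-r_n)}.$$
Suppose that $a$ is holomorphic and zero-free on $\mathbb B_2$, with $a$ and $ah$ bounded. After scaling, both are bounded by $1$. Then $U=-\log|a|$ is a nonnegative pluriharmonic majorant of $\log|h|$. The mean value property on $\gamma_n$ and Harnack's inequality on the disc $z_1=0$ give
$$\frac n{1-r_n}\le U(0,r_n)\le\frac{2U(0,0)}{1-r_n}$$
for all $n$. This is impossible.

Now suppose that $f\in\operatorname{Dom}h$ is zero-free. By [AHMR1], every function in a normalized complete Pick space lies in its Smirnov class. So $f=b_1/a_1$ and $hf=b_2/a_2$, with all four functions bounded and $a_1,a_2$ zero-free. Then $a=b_1a_2$ is bounded and zero-free, and $ah=a_1b_2$ is bounded. Restricting to $\mathbb B_2$ contradicts the previous paragraph. ∎

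### Part 2

Cyclic functions have no zeros. So for $d\ge2$ and $s\le1$, the function of Part 1 is not in the Smirnov class.

For $s>1$, the space $\mathcal H_s(\mathbb B_d)$ is a unital Banach algebra. Indeed, the $H^2_d$ norm is submultiplicative on homogeneous polynomials, and $\ell^2$ with weights $(n+1)^s$ is a convolution algebra. The dense ideal $\operatorname{Dom}h$ must then be the whole space, so $h$ is a multiplier.

For $d=1$ and $0\le s\le1$ we use Richter's theorem [R]. If a bounded operator $V$ on a Hilbert space $G$ satisfies $\bigcap V^nG=0$ and
$$\|V^2x\|^2+\|x\|^2\le2\|Vx\|^2\quad(x\in G),$$
then $G\ominus VG$ generates $G$ as a $V$-invariant subspace.

Since $(n+1)^s$ is concave, this applies to multiplication by $z$ on the closed graph $G$ of $h$. Here $zG=\{(f,hf)\in G:f(0)=0\}$ has codimension one. So one pair $(f,hf)$ generates $G$. Density of the domain makes $f$ cyclic. Write $f=b_1/a_1$ and $hf=b_2/a_2$ as Smirnov quotients. Then $b_1=a_1f$ is cyclic, and $h=a_1b_2/(a_2b_1)$ is in the Smirnov class. ∎

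### Part 3

The function $h=z_2/(1-z_1)^2$ is in the Smirnov class because $(1-z)^2$ is outer. Suppose that $z_2\operatorname{Dom}T^*\subset\operatorname{Dom}T^*$. By the closed graph theorem, multiplication by $z_2$ is bounded for the graph norm.

Let $w=(r,0,\dots,0)$ with $0<r<1$. Since $h(w)=0$, we have $T^*k_w=0$. Therefore
$$\|T^*(z_2k_w)\|\le C(1-r^2)^{-1/2}. \tag{5}$$
Checking on monomials gives $\langle g,z_2k_w\rangle=\int_0^1(\partial_2g)(tw)\,dt$ for $g\in H^2_d$. So for $f\in\operatorname{Dom}T$,
$$\langle hf,z_2k_w\rangle=\int_0^1\frac{f(tw)}{(1-tr)^2}\,dt .$$
Thus $T^*(z_2k_w)=\int_0^1(1-tr)^{-2}k_{tw}\,dt$. Its value at the origin is $(1-r)^{-1}$, which contradicts (5) as $r\to1$. ∎

## 6. Proof of Theorem D

Regard functions $\chi\in H^2(\mathbb D)$ as series in $Z_1$. Splitting each word at its last letter $2$ shows that
$$\|gZ_2\chi\|=\|g\|\,\|\chi\|\qquad(g\in F). \tag{6}$$
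For $m\ge0$ let $\omega_m=((1-z)/2)^{1/(m+1)}$. These are contractive right multipliers.

Put $c_1=1/2$. Given $c_n$, choose a one-variable polynomial $\phi_n$ with
$$\|\phi_n\omega_n\|=1,\qquad\|\phi_n\omega_m\|\le c_n/n\quad(0\le m<n).$$
A multiple of $(1+z)^N$ with $N$ large will do. The corresponding probability measures $|\phi_n\omega_n|^2\,dt/2\pi$ concentrate at $1$, where the continuous function $\omega_m/\omega_n$ vanishes. Then put $c_{n+1}=c_n/(2n\|\phi_n\|)$. Since $\|\phi_n\|\ge1$,
$$\sum_{m\ge1} c_m\le1,\qquad\sum_{m>n}c_m\le\frac{c_n}{n\|\phi_n\|}. \tag{7}$$

By (6), right multiplication by $\theta_n=Z_2\phi_n\omega_n$ is isometric. Take copies $Fe_n$ of $F$, for $n\ge0$, and identify $fe_{n-1}$ with $(f\theta_n)e_n$. Let $J$ be the completion of their increasing union. Left multiplication by the $Z_j$ defines isometries on $J$ with orthogonal ranges. Define
$$W:F\to F\oplus J,\qquad Wf=\tfrac12\Big(f\omega_0,\ \sum_{m\ge1}c_m(f\omega_m)e_m\Big).$$
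This operator intertwines the left shifts. Hence $Q=W^*W$ is Toeplitz, and
$$\tfrac14R_{\omega_0}^*R_{\omega_0}\le Q\le\tfrac12I .$$

Let
$$f_n=c_n^{-1}\theta_1\cdots\theta_{n-1}Z_2\phi_n .$$
This series has no terms of degree less than $n$. We have
$$c_n(f_n\omega_n)e_n=(\theta_1\cdots\theta_n)e_n=e_0 .$$
By (6), $\|f_n\omega_m\|\le1/n$ for $m<n$, and $\|f_n\omega_m\|\le\|\phi_n\|/c_n$ for $m>n$. Together with (7), this gives
$$Wf_n\to\eta:=\tfrac12(0,e_0)\neq0 .$$

If $Q=R_C^*R_C$, then $f_nC$ would be a Cauchy sequence in $F$ with norms tending to $1/2$. But $f_nC\to0$ coefficientwise. So $Q$ is not factorable.

The Toeplitz operator $I-Q$ is positive and invertible, so $I-Q=R_B^*R_B$ for some $B$ by [P3]. The map $\Theta f=(fB,Wf)$ is an isometry into $F\oplus\overline{\operatorname{Ran}W}$. Let $K$ be the orthogonal complement of its range. The first coordinate map $\Gamma:K\to F$ is injective and satisfies $\Gamma\Gamma^*=I-R_BR_B^*$. It therefore identifies $K$ unitarily with the range space in Theorem D.

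If $(p,y)\in K$ and $p$ is a polynomial, then for large $n$,
$$\langle y,Wf_n\rangle=-\langle p,f_nB\rangle=0 .$$
So $(p,y)$ is orthogonal to $P_K(0,\eta)$. This vector is nonzero, since injectivity of $R_B$ shows that $(0,\eta)\notin\Theta F$. Hence the polynomials are not dense. ∎
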